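\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\codim}{\mathrm{codim}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{m}}
\newcommand{\Spt}{Spt(\mathcal M)}
\newcommand{\SptB}{Spt(B_{n}\mathcal M)}
\newcommand{\SptWB}{Spt(WB_{n}\mathcal M)}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\eff}[1]{\Sigma_{T}^{#1}\mathcal{SH}^{\mathit{eff}}}
\newcommand{\loc}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Birational Localizations and the Slice Filtration]
{Birational Localizations and the Slice Filtration without Homotopy Purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

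\begin{abstract}
Pelaez proved that the orthogonal components for the slice filtration arise by
inverting open immersions with smooth complement of large codimension, and that
over a perfect field the smoothness condition can be dropped. We give a short
proof which does not use the homotopy purity theorem. Both statements follow
from Nisnevich excision and one Noetherian induction.
\end{abstract}

\maketitle


\section{Definitions and Notation}

The purpose of this paper is a short proof (see theorem \ref{thm.main}) of
Pelaez's comparison \cite[Thm. 3.6]{Pel} between the orthogonal components for
the slice filtration (see definition \ref{def.orth}) and the weakly birational
motivic stable homotopy categories (see definition \ref{def.loc}), together with
its birational version over a perfect field. The proof occupies sections
\ref{sec.loc} and \ref{sec.main}. Section \ref{sec.hyp} examines the hypotheses.
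In particular, one definition printed in \cite{Pel} has to be adjusted when the
base is not a disjoint union of integral schemes (see remark
\ref{rmk.conventions}).

The link between slices and birational invariants was suggested by Kahn-Sujatha
\cite{KS}. The geometric content of the comparison is that $Y/U$ is
$c$-effective when $Y\setminus U$ has codimension at least $c$ and either it is
smooth or the base is a perfect field. Pelaez proves this in three steps. The
homotopy purity theorem \cite[\S 3, Thm. 2.23]{MV} identifies $Y/U$ with a Thom
space when the complement is smooth, a Mayer-Vietoris induction gives the
effectivity of Thom spaces, and a second induction treats singular complements.
The shortest proof that we know is that of Bachmann-Elmanto
\cite[Lemma 3.1(5)]{BE}, written for $S^{1}$-spectra over a perfect field. It
streamlines the formal part, but still rests on purity and on the effectivity of
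Thom spaces. Purity is also the input in \cite[Prop. 8.10]{HJNTY} and
\cite[\S 3.1]{Mai}.

We replace the three steps by one induction (see proposition \ref{prop.eff}).
The work in the purity theorem, namely deformation to the normal bundle and
gluing, goes into producing a global isomorphism. Effectivity passes to
extensions, so unrelated local isomorphisms are enough for it. The obstacle to a
direct induction is that, once an open piece of a smooth complement has been
dealt with, the rest need not be even generically smooth over the base. We
therefore ask only that each point of the complement lie on \emph{some} smooth
subscheme of codimension at least $c$, which need not be contained in the
complement. This condition is inherited by closed subsets, and it covers both
halves of the theorem.

Several ingredients are borrowed, and we include their proofs. The fibre product
in lemma \ref{lem.chart} comes from the local step of Morel-Voevodsky's argument
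\cite[\S 3, proof of Lemma 2.28]{MV}. The reduction to localizing subcategories
in lemma \ref{lem.formal} is standard, and we use it as in \cite[Lemma 3.2]{BE}.
Removing a generic part of the complement is the pattern of
\cite[Prop. 2.12]{Pel} and \cite{BE}, and the easy inclusion in theorem
\ref{thm.main} is \cite[Lemma 3.4]{Pel}.

\medskip

We keep the notation of \cite{Pel}. The base $X$ is a Noetherian separated
scheme of finite Krull dimension, and $Sm_{X}$ is the category of smooth
$X$-schemes of finite type. Affine spaces and unadorned products are taken over
$X$. We write $\mathcal M$ for the pointed simplicial presheaves on $Sm_{X}$
with the Morel-Voevodsky model structure, $T=S^{1}\wedge \Gm$, and $\Spt$ for
Jardine's model category of symmetric $T$-spectra \cite[Thm. 4.15]{Jar}. The
latter is proper and cellular \cite[Thm. 2.7.4]{PelAst}, so it has a left
Bousfield localization at every set of maps \cite[Thm. 4.1.1]{Hir}. Its homotopy
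category $\SH$ is triangulated, with shift $\Sigma=S^{1}\wedge -$, and $T$ is
invertible in $\SH$. A full triangulated subcategory is \emph{localizing} if it
is closed under coproducts.

Let $F_{p}:\mathcal M\rightarrow \Spt$ be the left Quillen functor adjoint to
evaluation at level $p$. We use the same symbol for $A\in \mathcal M$ and for
$F_{0}(A)\in \SH$. Then $F_{p}(A)\cong T^{-p}\wedge A$, so that for smash powers
$S^{a}$ and $\Gm^{b}$ we have, naturally in $A$,
\begin{equation}\label{eq.F}
  F_{p}(S^{a}\wedge \Gm^{b}\wedge A)\cong \Sigma^{a-b}\,T^{b-p}\wedge A .
\end{equation}
For $U$ open in $Y\in Sm_{X}$, let $Y/U$ be the cofibre of the inclusion
$\iota_{U,Y}:U_{+}\rightarrow Y_{+}$. Open subschemes
$U_{1}\subseteq U_{2}\subseteq U_{3}$ give a distinguished triangle
\begin{equation}\label{eq.triple}
  U_{2}/U_{1}\rightarrow U_{3}/U_{1}\rightarrow U_{3}/U_{2}
  \rightarrow \Sigma (U_{2}/U_{1}).
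\end{equation}

\begin{defi}\label{def.orth}
For $q\in \mathbb Z$, put
\[ C^{q}_{\mathit{eff}}=\{F_{p}(S^{a}\wedge \Gm^{b}\wedge D_{+})\mid
   a,b,p\geq 0;\ b-p\geq q;\ D\in Sm_{X}\}. \]
The objects of the localizing subcategory $\eff{q}$ generated by
$C^{q}_{\mathit{eff}}$ are called \emph{$q$-effective}. A spectrum $E$ is
\emph{$q$-orthogonal} if $\Hom_{\SH}(K,E)=0$ for every $q$-effective $K$. Such
spectra form a full subcategory $\SH^{\perp}(q)$. Finally, $L_{<q}\Spt$ is the
left Bousfield localization of $\Spt$ at the maps $K\rightarrow \ast$ with
$K\in C^{q}_{\mathit{eff}}$.
\end{defi}

The categories $\eff{q}$ form Voevodsky's slice filtration \cite{Voe}. By
\eqref{eq.F}, $\eff{q}$ is generated by the spectra $T^{m}\wedge D_{+}$ with
$m\geq q$ and $D\in Sm_{X}$. Hence $T^{j}\wedge -$ carries $\eff{q}$ into
$\eff{q+j}$ for every $j\in \mathbb Z$.

Apart from Krull's height theorem, the proof of theorem \ref{thm.main} uses only
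the following geometric facts.

\begin{thm}\label{thm.facts}
\begin{enumerate}
\item \label{f.exc} \textup{(Excision \cite[\S 3, Lemma 1.6]{MV}.)}
  Let $\pi:W\rightarrow V$ be an \'etale map in $Sm_{X}$, and $D\subseteq V$ a
  closed subscheme such that $\pi^{-1}(D)\rightarrow D$ is an isomorphism. Then
  $W/(W\setminus \pi^{-1}(D))\cong V/(V\setminus D)$ in $\SH$. In particular,
  $V/(U\cap V)\cong (U\cup V)/U$ for open subschemes $U,V$ of a smooth scheme.
\item \label{f.sphere} \textup{(\cite[\S 3, Lemma 2.15 and Prop. 2.17(2)]{MV}.)}
  For $D\in Sm_{X}$ and $e\geq 0$, we have
  $(\A^{e}\times D)/((\A^{e}\setminus 0)\times D)\cong T^{e}\wedge D_{+}$
  in $\SH$.
\item \label{f.chart} \textup{(Local coordinates \cite[Cor. 17.12.2]{EGA}.)}
  Let $D$ be a locally closed subscheme of $Y\in Sm_{X}$ which is smooth over
  $X$. Every point of $D$ has an open neighbourhood $V$ in $Y$ with an \'etale
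  map $\varphi:V\rightarrow \A^{e}\times \A^{d}$, for some $e,d\geq 0$, such that
  $D\cap V=\varphi^{-1}(0\times \A^{d})$.
\item \label{f.generic} \textup{(Generic smoothness \cite[Tag 0B8X]{Stacks}.)}
  The smooth locus of a reduced scheme of finite type over a perfect field is
  open and dense.
\end{enumerate}
\end{thm}


\section{Birational and Weakly Birational Localizations}\label{sec.loc}

This section recalls the localizations to be compared, and reduces their
comparison to an equality of subcategories of $\SH$.

\begin{defi}\label{def.B}
The \emph{codimension} of a locally closed subset $Z$ of $Y\in Sm_{X}$ is
$\codim_{Y}Z=\inf_{z\in Z}\dim \mathcal O_{Y,z}$ (equivalently, the infimum over
the generic points of $Z$). For $r\geq 0$, let $B_{r}$ be the set of open
immersions $\iota_{U,Y}$ in $Sm_{X}$ with $\codim_{Y}(Y\setminus U)\geq r+1$. Let
$WB_{r}\subseteq B_{r}$ consist of those for which $Y\setminus U$ underlies a
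closed subscheme that is smooth over $X$.
\end{defi}

\begin{defi}\label{def.loc}
For $n\in \mathbb Z$, let $\SptB$ and $\SptWB$ be the left Bousfield
localizations of $\Spt$ at the respective sets
\begin{align*}
 sB_{n}&=\{F_{p}(\Gm^{b}\wedge \iota_{U,Y})\mid b,p,r\geq 0;\ b-p\geq n-r;\
          \iota_{U,Y}\in B_{r}\},\\
 sWB_{n}&=\{F_{p}(\Gm^{b}\wedge \iota_{U,Y})\mid b,p,r\geq 0;\ b-p\geq n-r;\
          \iota_{U,Y}\in WB_{r}\}.
\end{align*}
Their homotopy categories are the \emph{birational} and the \emph{weakly
birational motivic stable homotopy categories} in codimension $n+1$.
\end{defi}

For a set $\Lambda$ of maps in $\Spt$, let $\loc{\Lambda}\subseteq \SH$ be the
localizing subcategory generated by the cones of its members. We call $\Lambda$
\emph{stable} if these cones are closed under $\Sigma^{-1}$ up to isomorphism.
The sets of maps in definitions \ref{def.orth} and \ref{def.loc} are stable,
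because by \eqref{eq.F} replacing $(b,p)$ with $(b+1,p+1)$ desuspends the cone.

\begin{lem}\label{lem.formal}
Let $\Lambda$ be a stable set of maps. A fibrant $E\in \Spt$ is $\Lambda$-local
if and only if $\Hom_{\SH}(K,E)=0$ for all $K\in \loc{\Lambda}$. Consequently,
two stable sets with $\loc{\Lambda}=\loc{\Lambda'}$ define the same left
Bousfield localization.
\end{lem}
\begin{proof}
A map $A\rightarrow B$ in $\Lambda$ with cone $C$ gives two fibre sequences of
homotopy function complexes:
\begin{gather*}
  \Map(C,E)\rightarrow \Map(B,E)\rightarrow \Map(A,E),\\
  \Map(B,E)\rightarrow \Map(A,E)\rightarrow \Map(\Sigma^{-1}C,E).
\end{gather*}
If $E$ is local, the first shows that $\Hom_{\SH}(\Sigma^{i}C,E)=0$ for all such
$C$ and all $i\geq 0$, and so by stability for all $i\in \mathbb Z$. This
vanishing extends to $\loc{\Lambda}$. Conversely, vanishing on $\loc{\Lambda}$
makes the base of the second sequence contractible, so $E$ is local. Finally, a
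left Bousfield localization keeps the cofibrations, and its weak equivalences
are defined in terms of the local objects.
\end{proof}

\begin{rmk}\label{rmk.conventions}
In \cite[Defs. 2.3 and 2.8]{Pel}, $Y$ is also required to be irreducible, and
$Y\setminus U$ is given the reduced structure. If $X$ is normal, for instance
the spectrum of a field, every scheme in $Sm_{X}$ is a finite disjoint union of
integral ones. Each of our cones is then a finite sum of Pelaez's, and by lemma
\ref{lem.formal} the localizations are the same. More generally, proposition
\ref{prop.literal} shows that these restrictions do not change $\SptWB$ when $X$
is a disjoint union of integral schemes, and that they make the comparison false
for every other $X$. The proof in \cite{Pel} does not impose them, since its
lemma 3.4 places $(\A^{1}\setminus 0)\times D\rightarrow \A^{1}\times D$ in
$WB_{0}$ for every $D\in Sm_{X}$.
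\end{rmk}


\section{A Characterization of the Orthogonal Components}\label{sec.main}

We first compute a cofibre in one coordinate chart. We then deduce an
effectivity criterion, and from it the theorem.

\begin{lem}\label{lem.chart}
Let $\varphi:V\rightarrow \A^{e}\times \A^{d}$ be an \'etale map in $Sm_{X}$, and
$D=\varphi^{-1}(0\times \A^{d})$. Then
$V/(V\setminus D)\cong T^{e}\wedge D_{+}$ in $\SH$.
\end{lem}
\begin{proof}
Since $D$ is \'etale over $\A^{d}$, the scheme $V'=\A^{e}\times D$ is \'etale
over $\A^{e}\times \A^{d}$. Both $V$ and $V'$ restrict to $D$ over
$0\times \A^{d}$, so $V\times_{\A^{e}\times \A^{d}}V'$ restricts there to the
closed subscheme $D\times_{\A^{d}}D$. The diagonal $\Delta$ is open in
$D\times_{\A^{d}}D$, because $D\rightarrow \A^{d}$ is \'etale. Let $W$ be obtained
from $V\times_{\A^{e}\times \A^{d}}V'$ by removing the closed subset
$(D\times_{\A^{d}}D)\setminus \Delta$.

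The projections $W\rightarrow V$ and $W\rightarrow V'$ are \'etale. The preimages
of $D\subseteq V$ and of $0\times D\subseteq V'$ both equal $\Delta$, which maps
isomorphically to each. Theorem
\ref{thm.facts}(\ref{f.exc}),(\ref{f.sphere}) now gives
\[ V/(V\setminus D)\cong W/(W\setminus \Delta)\cong V'/(V'\setminus (0\times D))
   \cong T^{e}\wedge D_{+}. \qedhere \]
\end{proof}

\begin{prop}\label{prop.eff}
Let $U$ be open in $Y\in Sm_{X}$, and $c\geq 0$. Suppose that every point of
$Y\setminus U$ lies on a locally closed subscheme of $Y$ which is smooth over $X$
and has codimension at least $c$. Then $Y/U$ is $c$-effective.
\end{prop}
\begin{proof}
The hypothesis persists when $U$ is enlarged, so we may use Noetherian induction
on $Z=Y\setminus U$. If $Z$ is empty, then $Y/U=0$. Otherwise, let $z$ be the
generic point of an irreducible component of $Z$, and $D$ a subscheme through $z$
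as in the hypothesis. Choose $\varphi:V\rightarrow \A^{e}\times \A^{d}$ around $z$
as in theorem \ref{thm.facts}(\ref{f.chart}), shrink $V$ so that it misses the
other components of $Z$, and replace $D$ with $D\cap V$. As $D$ is nonempty and is
cut out in $V$ by $e$ equations, Krull's height theorem gives $e\geq c$.

The set $Z\cap V$ is the closure of $z$ in $V$, so it is contained in $D$. In
other words,
\[ V\setminus D\ \subseteq\ U\cap V\ \subseteq\ V. \]
Apply lemma \ref{lem.chart} to $\varphi|_{U\cap V}$ and to $\varphi$. The triangle
\eqref{eq.triple} for these three open sets becomes
\[ T^{e}\wedge (U\cap D)_{+}\rightarrow T^{e}\wedge D_{+}\rightarrow V/(U\cap V)
   \rightarrow \Sigma\, T^{e}\wedge (U\cap D)_{+}. \]
Thus $V/(U\cap V)$ is $c$-effective, and by excision so is $(U\cup V)/U$. Since
$z\in V$, the spectrum $Y/(U\cup V)$ is $c$-effective by induction. The triangle
\eqref{eq.triple} for $U\subseteq U\cup V\subseteq Y$ finishes the proof.
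\end{proof}

\begin{thm}[{Pelaez \cite[Thm. 3.6]{Pel}}]\label{thm.main}
For every $n\in \mathbb Z$, the model categories $\SptWB$ and $L_{<n+1}\Spt$ are
equal. If $X=\Spec k$ for a perfect field $k$, they are also equal to $\SptB$. In
particular, the identity adjunctions between them are Quillen equivalences, and
their homotopy category is equivalent to $\SH^{\perp}(n+1)$.
\end{thm}
\begin{proof}
Let $P$ stand for $WB$, or for $B$ in the case of a perfect field. By lemma
\ref{lem.formal}, all the assertions follow from the equality
\[ \loc{sP_{n}}=\eff{n+1}. \]
By \eqref{eq.F}, the left side is generated by the spectra $T^{m}\wedge Y/U$ with
$r\geq 0$, $\iota_{U,Y}\in P_{r}$ and $m\geq n-r$.

($\subseteq$): Every $\iota_{U,Y}\in P_{r}$ satisfies the hypothesis of
proposition \ref{prop.eff} with $c=r+1$. Indeed, let $z\in Y\setminus U$. If
$P=WB$, take the smooth complement itself. If $P=B$, take the smooth locus of the
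reduced closure of $z$, which contains $z$ by theorem
\ref{thm.facts}(\ref{f.generic}) and lies in $Y\setminus U$. Hence $Y/U$ is
$(r+1)$-effective, and $T^{m}\wedge Y/U$ is $(n+1)$-effective for $m\geq n-r$.

($\supseteq$): For $D\in Sm_{X}$, the open immersion
$(\A^{1}\setminus 0)\times D\rightarrow \A^{1}\times D$ belongs to $P_{0}$ and has
cofibre $T\wedge D_{+}$. So $\loc{sP_{n}}$ contains $T^{m+1}\wedge D_{+}$ for all
$m\geq n$, and these spectra generate $\eff{n+1}$.
\end{proof}


\section{Some Remarks on the Hypotheses}\label{sec.hyp}

In this section we justify remark \ref{rmk.conventions}, and show that the field
in theorem \ref{thm.main} has to be perfect. Neither result was used above.

Let $WB_{r}^{\circ}\subseteq WB_{r}$ consist of the maps $\iota_{U,Y}$ with $Y$
irreducible and $(Y\setminus U)_{\mathrm{red}}$ smooth over $X$, as printed in
\cite[Def. 2.8]{Pel}. Let $sWB_{n}^{\circ}\subseteq sWB_{n}$ be the corresponding
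stable set, and $Spt(WB_{n}^{\circ}\mathcal M)$ the localization at it.

\begin{prop}\label{prop.literal}
If $X$ is a disjoint union of integral schemes, then
$Spt(WB_{n}^{\circ}\mathcal M)=L_{<n+1}\Spt$. For any other $X$, the identity
adjunction between these model categories is not a Quillen equivalence.
\end{prop}
\begin{proof}
Let $X$ be a disjoint union of integral schemes. We already know that
$\loc{sWB_{n}^{\circ}}\subseteq \eff{n+1}$. Let $\mathcal C$ be the triangulated
category of spectra $K$ such that $T^{q}\wedge K\in \loc{sWB_{n}^{\circ}}$ for all
$q\geq n+1$. We have to show that $D_{+}\in \mathcal C$ for every $D\in Sm_{X}$.

Call $D$ \emph{small} if it is empty or arises as in lemma \ref{lem.chart} with
$V$ irreducible and $e\geq 1$. In the second case $D$ is reduced of codimension
$e$, so $V\setminus D\rightarrow V$ is in $WB_{e-1}^{\circ}$, and the lemma gives
$D_{+}\in \mathcal C$. Open subschemes of small schemes are small. An arbitrary
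$D$ is locally a closed subscheme of a coordinate hyperplane in an affine space
over an integral open subscheme of $X$. By theorem
\ref{thm.facts}(\ref{f.chart}), it is therefore covered by small open subschemes
$D_{1},\dots,D_{l}$. Put $U_{i}=D_{1}\cup \dots \cup D_{i}$. Each
$U_{i}/U_{i-1}\cong D_{i}/(D_{i}\cap U_{i-1})$ lies in $\mathcal C$, and hence so
does $D_{+}$.

For any other $X$, some local ring $\mathcal O_{X,x}$ is not a domain. Let
$\iota_{U,Y}\in WB_{r}^{\circ}$ have reduced complement $Z$. If a point $z\in Z$
lay over $x$, the faithfully flat maps from $\mathcal O_{X,x}$ to
$\mathcal O_{Z,z}$ and to $\mathcal O_{Y,z}$ would force $\mathcal O_{X,x}$ to be
reduced with irreducible spectrum, which it is not. So $U$ and $Y$ have the same
fibre over $x$, and the pullback $x^{\ast}$ to the residue field kills
$\loc{sWB_{n}^{\circ}}$. Let $x_{\ast}$ be its right adjoint. A fibrant model $E$
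of $x_{\ast}x^{\ast}T^{n+1}$ is then $sWB_{n}^{\circ}$-local by lemma
\ref{lem.formal}. It is not $(n+1)$-orthogonal, since $\Hom_{\SH}(T^{n+1},E)$ is
the nonzero endomorphism ring of the sphere spectrum over a field. Thus the right
derived functor of the identity is not essentially surjective.
\end{proof}

For the last result we use motivic cohomology. It is represented in $\SH$ over
every field, compatibly with field extensions \cite[\S 4]{Hoy}. For a smooth
scheme $D$, the groups $H^{\ast,q}(D)$ vanish for $q<0$, while
$H^{\ast,0}(D)=H^{0}(D,\mathbb Z)$ and
$H^{i,1}(D)=H^{i-1}_{Zar}(D,\mathcal O^{\times})$ \cite[Lectures 3 and 4]{MVW}.

\begin{prop}\label{prop.imperfect}
Let $X=\Spec k$, with $k$ imperfect of characteristic $\ell$. Choose
$a\in k\setminus k^{\ell}$, and let $U\subseteq \A^{1}$ be the complement of the
closed point $t^{\ell}=a$. Then $\A^{1}/U$ is not $1$-effective, and
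$\SptB\neq L_{<n+1}\Spt$ for every $n$.
\end{prop}
\begin{proof}
Let $k'=k(a^{1/\ell})$. The spectra $K$ for which
$H^{\ast,1}(K)\rightarrow H^{\ast,1}(K_{k'})$ is bijective form a localizing
subcategory. It contains $T^{m}\wedge D_{+}$ for $m\geq 1$, because
$H^{i,1}(T^{m}\wedge D_{+})=H^{i-2m,1-m}(D)$ and $D_{k'}\rightarrow D$ is a
homeomorphism. So it contains $\eff{1}$. However,
$H^{2,1}(\A^{1}/U)=\mathcal O(U)^{\times}/k^{\times}$ is infinite cyclic on
$t^{\ell}-a$, and the corresponding group over $k'$ is infinite cyclic on
$t-a^{1/\ell}$. The map between them is multiplication by $\ell$, so $\A^{1}/U$ is
not $1$-effective.

It follows that $K=T^{n}\wedge \A^{1}/U$ belongs to $\loc{sB_{n}}$ and is not
$(n+1)$-effective. In the slice triangle
$f_{n+1}K\rightarrow K\rightarrow s_{<n+1}K$ \cite{Voe}, the first term is
$(n+1)$-effective, so the second map is nonzero. By lemma \ref{lem.formal}, the
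$(n+1)$-orthogonal spectrum $s_{<n+1}K$ is not $sB_{n}$-local.
\end{proof}

\begin{rmk}
Maity \cite[\S 3.1]{Mai} leaves open whether the birational comparison for
$S^{1}$-spectra holds over all fields. Stabilization with respect to $T$
preserves $1$-effective objects, so the same example shows that for $n=0$ it
fails over every imperfect field.
\end{rmk}


\begin{thebibliography}{99}

\bibitem{BE}
T.~Bachmann and E.~Elmanto.
\newblock Voevodsky's slice conjectures via Hilbert schemes.
\newblock arXiv:1912.01595.

\bibitem{EGA}
A.~Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie.
\newblock {\em Publ. Math. IH\'ES}, 32, 1967.

\bibitem{Hir}
P.~S. Hirschhorn.
\newblock {\em Model categories and their localizations}.
\newblock Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Hoy}
M.~Hoyois.
\newblock From algebraic cobordism to motivic cohomology.
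\newblock {\em J. Reine Angew. Math.}, 702:173--226, 2015.

\bibitem{HJNTY}
M.~Hoyois, J.~Jelisiejew, D.~Nardin, B.~Totaro, and M.~Yakerson.
\newblock The Hilbert scheme of infinite affine space and algebraic K-theory.
\newblock arXiv:2002.11439.

\bibitem{Jar}
J.~F. Jardine.
\newblock Motivic symmetric spectra.
\newblock {\em Doc. Math.}, 5:445--553, 2000.

\bibitem{KS}
B.~Kahn and R.~Sujatha.
\newblock Birational motives, I.
\newblock K-theory Preprint Archives, no. 596, 2002.

\bibitem{Mai}
D.~Maity.
\newblock Connectivity of the slice filtration.
\newblock arXiv:2609.34535.

\bibitem{MVW}
C.~Mazza, V.~Voevodsky, and C.~Weibel.
\newblock {\em Lecture notes on motivic cohomology}.
\newblock Clay Math. Monogr. 2, Amer. Math. Soc., 2006.

\bibitem{MV}
F.~Morel and V.~Voevodsky.
\newblock $\mathbb A^{1}$-homotopy theory of schemes.
\newblock {\em Publ. Math. IH\'ES}, 90:45--143, 1999.

\bibitem{PelAst}
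P.~Pelaez.
\newblock Multiplicative properties of the slice filtration.
\newblock {\em Ast\'erisque}, 335, 2011.

\bibitem{Pel}
P.~Pelaez.
\newblock Birational motivic homotopy theories and the slice filtration.
\newblock {\em Doc. Math.}, 18:51--70, 2013. References are to arXiv:1112.2358.

\bibitem{Stacks}
The Stacks Project Authors.
\newblock {\em The Stacks Project}.

\bibitem{Voe}
V.~Voevodsky.
\newblock Open problems in the motivic stable homotopy theory, I.
\newblock In {\em Motives, polylogarithms and Hodge theory, Part I}, pages 3--34.
Int. Press, 2002.

\end{thebibliography}

\end{document}
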